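\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\begin{document}
\title[Injective covariant representations]
{A construction of injective covariant representations
of \boldmath{$C^*$}-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every $C^*$-correspondence embeds in
Katsura's algebra $\cO_X$.
The proof rests on the GNS construction and the Hahn--Banach theorem,
and uses neither Fock spaces nor tensor products.
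\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In this note, we simplify the proof of the basic theorem on
the $C^*$-algebra $\cO_X$ which Katsura attached in \cite{K1}
to a $C^*$-correspondence $X$ over a $C^*$-algebra $A$.
This algebra is defined by generators and relations.
The relations specialize to those of Cuntz-Pimsner algebras \cite{Pi},
of crossed products by Hilbert $C^*$-bimodules \cite{AEE}
and of graph algebras \cite{FLR}.
The theorem says that they never cause a collapse:
the universal representation of $X$ on $\cO_X$ is always injective
\cite[Proposition 2.7]{K1}.
We prove it with no hypothesis on $A$, on $X$,
or on the left action $\varphi_X$ (Theorem \ref{Main}).

In \cite{K1}, the theorem is deduced from a result of Muhly and Solel
on relative Cuntz-Pimsner algebras \cite[Proposition 2.21]{MS}.
Katsura gave a complete proof in \cite[Section 4]{K2},
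and Kakariadis condensed it in \cite{Kak}.
That proof has four steps.
One builds the tensor powers $X^{\otimes n}$ and
a representation on the Fock space $\cF(X)$.
One shows that this representation becomes covariant
modulo the ideal $\cK(\cF(X)J_X)$.
One proves that $k\mapsto k\otimes 1$ is isometric
on $\cK(X^{\otimes n}J_X)$ for each $n$.
Finally, one compares this with the decay of the diagonal blocks
of a compact operator, to see that $A$ survives in the quotient.
The extensions to product systems in \cite{SY,Se}
also work with variants of the Fock space.

For injective left actions there is a second approach.
Hirshberg \cite{Hi}, for full modules,
and Skeide \cite[Theorems 8.2 and 8.3]{Sk}, in general,
found injective representations on Hilbert spaces
on which $X$ acts non-degenerately,
and such representations are covariant.
Skeide passes to a $W^*$-correspondence, and compares
a faithful normal representation with the one induced from it,
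after amplifying both.
To reach arbitrary left actions along this route,
one would first enlarge $A$ and $X$ by the tails
of Muhly and Tomforde \cite{MT}.

Our proof has two steps.
The first is a lemma which does not mention correspondences:
any two embeddings of $A$ in a $C^*$-algebra
are conjugate by a unitary $U$ in some faithful representation.
The second is to apply this lemma to the two embeddings
$$a\mapsto (a,0),\qquad a\mapsto (\varphi_X(a),\,a+J_X)$$
of $A$ in $\cL(A\oplus X)\oplus A/J_X$.
Then $\xi\mapsto U(\xi,0)$ is the representation we want.
It is injective by construction,
and each of the defining relations takes one line to check.
No tensor product, induced representation, von Neumann algebra, tail
or norm estimate is involved.
The same lines prove the result of Muhly and Solel,
and determine the ideal on which covariance holds.

Skeide's argument is the closest to ours that we know,
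and the idea of obtaining a representation from a unitary
between infinite multiples is found there.
The lemma is also known.
It is the $C^*$-analogue of a theorem of Higman, Neumann and Neumann
\cite{HNN}, and says that a $C^*$-algebra embeds
in its universal HNN extensions
(see \cite{Ue}, and \cite{Bl} for amalgamated free products).
We prove it in full, by the classical absorption trick.
The second embedding above is a relative of Busby's embedding
of $A$ in $\cM(J)\oplus A/J$ for an ideal $J$ \cite{Bu}.
What seems to be new is the observation that
conjugating this embedding to the first one
proves the theorem for all left actions at once.

Section \ref{SecDef} fixes the notation,
and Section \ref{SecMain} contains the whole proof.
In Section \ref{SecEx} we match $\cO_X$ with the three classes
of algebras named above.
This last part is a comparison of definitions which follows \cite{K1},
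and we claim no simplification of it.

\section{\boldmath{$C^*$}-correspondences and their algebras}\label{SecDef}

Ideals are closed and two-sided.
For a right Hilbert $A$-module $X$,
we write $\cL(X)$ for the adjointable operators,
and $\cK(X)$ for the closed span of the operators
$\theta_{\xi,\eta}:\zeta\mapsto\xi\ip{\eta}{\zeta}_X$.

\begin{definition}
A {\em $C^*$-correspondence} over $A$ is a right Hilbert $A$-module $X$
with a $*$-homomorphism $\varphi_X:A\to\cL(X)$.
A $*$-homomorphism $\pi:A\to D$ and a linear map $t:X\to D$
into a $C^*$-algebra $D$ form a {\em representation} of $X$ if
\begin{equation}\label{Rep}
t(\xi)^*t(\eta)=\pi(\ip{\xi}{\eta}_X),\qquad
\pi(a)t(\xi)=t(\varphi_X(a)\xi)
\end{equation}
for all $a\in A$ and $\xi,\eta\in X$.
We call $(\pi,t)$ {\em injective} if $\pi$ is.
\end{definition}

The first relation shows that $t$ is contractive,
and isometric if $\pi$ is injective.
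Each representation has an associated $*$-homomorphism
$\psi_t:\cK(X)\to D$, determined by
$\psi_t(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$ \cite[Lemma 2.2]{KPW}.

\begin{definition}
Let $J$ be an ideal of $A$ with $\varphi_X(J)\subset\cK(X)$.
A representation $(\pi,t)$ is {\em $J$-covariant}
if $\pi$ and $\psi_t\circ\varphi_X$ agree on $J$.
We write $(\pi_J,t_J)$ for the universal $J$-covariant representation,
and $\cO(J,X)$ for the $C^*$-algebra it generates.
\end{definition}

The universal representation exists because
the relations bound the norms of the generators.
Universality means that every $J$-covariant representation has the form
$(\rho\circ\pi_J,\rho\circ t_J)$
for a $*$-homomorphism $\rho$ defined on $\cO(J,X)$.

\begin{definition}[{\cite[Definitions 2.3 and 2.6]{K1}}]
Put $\cO_X=\cO(J_X,X)$, where $J_X$ is the ideal
$$J_X=\{a\in A\mid \varphi_X(a)\in\cK(X)
\mbox{ and } a\cdot\ker\varphi_X=0\}.$$
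\end{definition}

An element $a$ of $J_X\cap\ker\varphi_X$ satisfies $aa^*=0$.
Hence $J_X\cap\ker\varphi_X=0$.

As in the usual linking algebra,
we regard $A$, $X$ and $\cL(X)$ as subsets of $\cL(A\oplus X)$.
Namely, $a\in A$, $\xi\in X$ and $T\in\cL(X)$ act
on $b\oplus\zeta\in A\oplus X$ by
$$a(b\oplus\zeta)=ab\oplus 0,\qquad
\xi(b\oplus\zeta)=0\oplus\xi b,\qquad
T(b\oplus\zeta)=0\oplus T\zeta.$$
The inclusions of $A$ and $\cL(X)$ are injective $*$-homomorphisms,
and we have $\xi^*(b\oplus\zeta)=\ip{\xi}{\zeta}_X\oplus 0$.
Thus the product of $\cL(A\oplus X)$ satisfies
\begin{equation}\label{Link}
\xi^*\cdot\eta=\ip{\xi}{\eta}_X,\qquad
T\cdot\xi=T\xi,\qquad
\xi\cdot\eta^*=\theta_{\xi,\eta}.
\end{equation}

\section{Injectivity of the universal representation}\label{SecMain}

\begin{lemma}\label{Conj}
Let $\alpha,\beta:A\to B$ be injective $*$-homomorphisms
of $C^*$-algebras.
Then $B$ has a faithful representation $\sigma$ on a Hilbert space
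such that $\sigma\alpha$ and $\sigma\beta$ are unitarily equivalent.
\end{lemma}

\begin{proof}
After adjoining new units to $A$ and $B$,
we may assume that the algebras and the maps are unital.
Let $\omega$ be the direct sum of the GNS representations
of all states of $B$.
Take an infinite cardinal $\kappa\geq\dim\omega$,
and let $\sigma=\omega^{\oplus\kappa}$.
This representation is faithful,
and $\sigma\oplus\sigma\cong\sigma\cong\sigma^{\oplus\kappa}$.

The representation $\omega\alpha$ is a direct sum of
at most $\kappa$ cyclic representations,
each of which is the GNS representation of a state $f$ of $A$.
Since $\beta$ is injective, the Hahn--Banach theorem gives
a state $g$ of $B$ with $g\circ\beta=f$.
The GNS vector of $g$ generates, under $\omega\beta$,
a copy of the GNS representation of $f$.
Hence $\omega\alpha$ is contained in
$(\omega\beta)^{\oplus\kappa}=\sigma\beta$.
Taking $\kappa$ copies, we get
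$\sigma\beta\cong\sigma\alpha\oplus\tau$ for some representation $\tau$.
Therefore
$$\sigma\alpha\oplus\sigma\beta
\cong\sigma\alpha\oplus\sigma\alpha\oplus\tau
\cong\sigma\alpha\oplus\tau
\cong\sigma\beta.$$
By symmetry, $\sigma\alpha\oplus\sigma\beta\cong\sigma\alpha$ as well.
\end{proof}

\begin{theorem}\label{Main}
Let $X$ be any $C^*$-correspondence over a $C^*$-algebra $A$,
and let $J$ be an ideal of $A$ with
$\varphi_X(J)\subset\cK(X)$ and $J\cap\ker\varphi_X=0$.
Then $(\pi_J,t_J)$ is injective.
In particular, the universal representation of $X$ on $\cO_X$
is injective.
\end{theorem}

\begin{proof}
It is enough to find one injective $J$-covariant representation.
Put $B=\cL(A\oplus X)\oplus A/J$, and define $\alpha,\beta:A\to B$ by
$$\alpha(a)=(a,0),\qquad \beta(a)=(\varphi_X(a),\,a+J).$$
Both are injective, the second because $J\cap\ker\varphi_X=0$.
By Lemma \ref{Conj}, we may regard $B$ as an algebra of operators
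on a Hilbert space on which there is a unitary $U$ with
$\alpha(a)=U\beta(a)U^*$ for all $a\in A$.
Set
$$\pi=\alpha,\qquad t(\xi)=U(\xi,0).$$
Then $\pi$ is injective, and the three identities (\ref{Link}) give
\begin{align*}
t(\xi)^*t(\eta)&=(\ip{\xi}{\eta}_X,0)=\pi(\ip{\xi}{\eta}_X),\\
\pi(a)t(\xi)&=U\beta(a)(\xi,0)=U(\varphi_X(a)\xi,0)=t(\varphi_X(a)\xi),\\
t(\xi)t(\eta)^*&=U(\theta_{\xi,\eta},0)U^*.
\end{align*}
By the first two lines, $(\pi,t)$ is a representation.
By the third, $\psi_t(k)=U(k,0)U^*$ for all $k\in\cK(X)$, so that
\begin{equation}\label{Diff}
\pi(a)-\psi_t(k)=U\big(\varphi_X(a)-k,\ a+J\big)U^*.
\end{equation}
This vanishes for $a\in J$ and $k=\varphi_X(a)$.
Thus $(\pi,t)$ is $J$-covariant.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Cuntz-Pimsner algebras}

In its universal description, the augmented Cuntz-Pimsner algebra
of \cite{Pi} is $\cO(\varphi_X^{-1}(\cK(X)),X)$.
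If $\varphi_X$ is injective, then $J_X=\varphi_X^{-1}(\cK(X))$,
and so this algebra is $\cO_X$.
If moreover the inner products span a dense subspace of $A$,
then by (\ref{Rep}) the image of $X$ alone generates $\cO_X$,
which is therefore the Cuntz-Pimsner algebra itself.

\subsection{Relative Cuntz-Pimsner algebras}

The algebras $\cO(J,X)$ are the relative Cuntz-Pimsner algebras
of \cite{MS}.
Our construction gives the criterion of \cite[Proposition 2.21]{MS},
together with the known fact that $J$ can be read off from $\cO(J,X)$.

\begin{proposition}\label{Rel}
Let $J$ be an ideal of $A$ with $\varphi_X(J)\subset\cK(X)$.
Then $\pi_J$ is injective if and only if $J\cap\ker\varphi_X=0$.
In this case,
$$J=\{a\in A\mid \pi_J(a)\in\psi_{t_J}(\cK(X))\}.$$
\end{proposition}

\begin{proof}
Covariance forces $\pi_J$ to vanish on $J\cap\ker\varphi_X$.
With Theorem \ref{Main}, this proves the first assertion.
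In the second, the inclusion $\subset$ holds by covariance.
If $\pi_J(a)=\psi_{t_J}(k)$, then by universality
the left side of (\ref{Diff}) is zero, and so $a\in J$.
\end{proof}

The proof of the gauge-invariant uniqueness theorem in \cite{Kak}
calls on the Fock representation only for these two facts.
Hence Proposition \ref{Rel} removes the Fock space from that proof too.

\subsection{Crossed products by Hilbert \boldmath{$C^*$}-bimodules}

A Hilbert $A$-bimodule is a $C^*$-correspondence $X$ carrying
a left $A$-valued inner product ${}_X\ip{\cdot}{\cdot}$ with
$$a\cdot{}_X\ip{\xi}{\eta}={}_X\ip{\varphi_X(a)\xi}{\eta},\qquad
\varphi_X({}_X\ip{\xi}{\eta})=\theta_{\xi,\eta}.$$
The crossed product $A\rtimes_X\Z$ of \cite{AEE} is universal for
the representations which also satisfy
$t(\xi a)=t(\xi)\pi(a)$ and $\pi({}_X\ip{\xi}{\eta})=t(\xi)t(\eta)^*$.

\begin{proposition}[{Cf. \cite[Proposition 3.7]{K1}}]
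For a Hilbert $A$-bimodule $X$, we have $A\rtimes_X\Z\cong\cO_X$
canonically, and $A$ and $X$ embed in this algebra.
\end{proposition}

\begin{proof}
The closed span $I$ of the left inner products is an ideal.
The two identities above give $\ker\varphi_X\cdot I=0$
and $\varphi_X(I)=\cK(X)$, whence $I\subset J_X$.
Since $\varphi_X$ maps $J_X$ injectively into $\cK(X)$,
it follows that $I=J_X$.
So $J_X$-covariance is the relation
$\pi({}_X\ip{\xi}{\eta})=t(\xi)t(\eta)^*$.
The other relation holds in every representation,
because $d=t(\xi a)-t(\xi)\pi(a)$ satisfies $d^*d=0$ by (\ref{Rep}).
The two universal properties therefore coincide,
and Theorem \ref{Main} gives the embeddings.
\end{proof}

\subsection{Graph algebras}

Let $E=(E^0,E^1,r,s)$ be a directed graph.
The algebra $C^*(E)$ of \cite{FLR} is universal for
mutually orthogonal projections $p_v$ $(v\in E^0)$
and elements $s_e$ $(e\in E^1)$ subject to
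\begin{gather}
s_e^*s_e=p_{r(e)},\qquad s_e^*s_f=0\quad(e\neq f),\qquad
p_{s(e)}s_e=s_e,\label{CK1}\\
p_v=\sum_{s(e)=v}s_es_e^*\qquad
\mbox{whenever $s^{-1}(v)$ is finite and non-empty}.\label{CK2}
\end{gather}
Put $A=C_0(E^0)$, and write $\delta_v$ and $\delta_e$ for point masses.
The $C^*$-correspondence $X=X(E)$ is the completion of $C_c(E^1)$,
where distinct $\delta_e$ are orthogonal and
$$\ip{\delta_e}{\delta_e}_X=\delta_{r(e)},\qquad
\delta_e a=a(r(e))\delta_e,\qquad
\varphi_X(a)\delta_e=a(s(e))\delta_e.$$

\begin{proposition}[{Cf. \cite[Proposition 3.10]{K1}}]
For every graph $E$, we have $C^*(E)\cong\cO_{X(E)}$,
and all the generators $p_v$ and $s_e$ are non-zero.
\end{proposition}

\begin{proof}
Put $p_v=\pi(\delta_v)$ and $s_e=t(\delta_e)$.
On finitely supported functions, (\ref{Rep}) is equivalent to (\ref{CK1}),
and it makes $t$ contractive, so that $t$ extends to $X$.
Thus representations of $X$ correspond to families satisfying (\ref{CK1}).

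If $s^{-1}(v)$ is finite, then
$\varphi_X(\delta_v)=\sum_{s(e)=v}\theta_{\delta_e,\delta_e}$,
which is zero exactly when $s^{-1}(v)$ is empty.
If $s^{-1}(v)$ is infinite, then $\varphi_X(\delta_v)\notin\cK(X)$,
since $e\mapsto\|k\delta_e\|$ vanishes at infinity for each $k\in\cK(X)$.
An ideal of $A$ is the closed span of the point masses it contains.
Hence $J_X$ is the closed span of those $\delta_v$
for which $s^{-1}(v)$ is finite and non-empty,
and $J_X$-covariance is (\ref{CK2}).
This gives the isomorphism,
and the last assertion follows from Theorem \ref{Main}.
\end{proof}

\begin{thebibliography}{KPW}

\bibitem[AEE]{AEE}
B. Abadie, S. Eilers and R. Exel,
{\it Morita equivalence for crossed products by Hilbert $C^*$-bimodules},
Trans. Amer. Math. Soc. {\bf 350} (1998), 3043--3054.

\bibitem[Bl]{Bl}
B. Blackadar,
{\it Weak expectations and nuclear $C^*$-algebras},
Indiana Univ. Math. J. {\bf 27} (1978), 1021--1026.

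\bibitem[Bu]{Bu}
R. C. Busby,
{\it Double centralizers and extensions of $C^*$-algebras},
Trans. Amer. Math. Soc. {\bf 132} (1968), 79--99.

\bibitem[FLR]{FLR}
N. J. Fowler, M. Laca and I. Raeburn,
{\it The $C^*$-algebras of infinite graphs},
Proc. Amer. Math. Soc. {\bf 128} (2000), 2319--2327.

\bibitem[HNN]{HNN}
G. Higman, B. H. Neumann and H. Neumann,
{\it Embedding theorems for groups},
J. London Math. Soc. {\bf 24} (1949), 247--254.

\bibitem[Hi]{Hi}
I. Hirshberg,
{\it Essential representations of $C^*$-correspondences},
Internat. J. Math. {\bf 16} (2005), 765--775; arXiv:math/0411209.

\bibitem[KPW]{KPW}
T. Kajiwara, C. Pinzari and Y. Watatani,
{\it Ideal structure and simplicity of the $C^*$-algebras
generated by Hilbert bimodules},
J. Funct. Anal. {\bf 159} (1998), 295--322.

\bibitem[Kak]{Kak}
E. T. A. Kakariadis,
{\it A note on the gauge invariant uniqueness theorem
for $C^*$-correspondences},
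Israel J. Math. {\bf 215} (2016), 513--521; arXiv:1404.2569.

\bibitem[K1]{K1}
T. Katsura,
{\it A construction of $C^*$-algebras from $C^*$-correspondences},
Advances in Quantum Dynamics, Contemp. Math. {\bf 335} (2003), 173--182;
arXiv:math/0309059.

\bibitem[K2]{K2}
T. Katsura,
{\it On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. {\bf 217} (2004), 366--401; arXiv:math/0309088.

\bibitem[MS]{MS}
P. S. Muhly and B. Solel,
{\it Tensor algebras over $C^*$-correspondences:
representations, dilations, and $C^*$-envelopes},
J. Funct. Anal. {\bf 158} (1998), 389--457.

\bibitem[MT]{MT}
P. S. Muhly and M. Tomforde,
{\it Adding tails to $C^*$-correspondences},
Doc. Math. {\bf 9} (2004), 79--106; arXiv:math/0212277.

\bibitem[Pi]{Pi}
M. V. Pimsner,
{\it A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras
and crossed products by $\Z$},
Free Probability Theory, Fields Inst. Commun. {\bf 12} (1997), 189--212.

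\bibitem[Se]{Se}
C. F. Sehnem,
{\it On $C^*$-algebras associated to product systems},
J. Funct. Anal. {\bf 277} (2019), 558--593; arXiv:1804.10546.

\bibitem[SY]{SY}
A. Sims and T. Yeend,
{\it $C^*$-algebras associated to product systems of Hilbert bimodules},
J. Operator Theory {\bf 64} (2010), 349--376; arXiv:0712.3073.

\bibitem[Sk]{Sk}
M. Skeide,
{\it Unit vectors, Morita equivalence and endomorphisms},
Publ. Res. Inst. Math. Sci. {\bf 45} (2009), 475--518; arXiv:math/0412231.

\bibitem[Ue]{Ue}
Y. Ueda,
{\it A relationship between HNN extensions and amalgamated free products
in operator algebras},
arXiv:math/0601706.

\end{thebibliography}

\end{document}
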